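\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\pa{\partial}
\newcommand\nat{^{\natural}}

\begin{document}

\title[Crossed products and Koszul algebras]
{The periodic cyclic homology of crossed products via Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brodzki, Dave, and Nistor that
expresses the periodic cyclic homology of $A\rtimes\Gamma$, for $A$ a
finitely generated commutative complex algebra and $\Gamma$ a finite group,
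through the singular cohomology of the fixed point sets. The algebra may be
singular and non-reduced. We replace it with the Koszul algebra of an
invariant system of equations, which need not be a resolution, and then make
two changes of variables. An affine Weyl group serves as an illustration.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Gamma$ be a finite group acting by automorphisms on a unital complex
algebra $A$. The crossed product $A\rtimes\Gamma$ is the space
$A\otimes\CC[\Gamma]$ with the multiplication
\[
  (ag)(a'g') \,=\, a\,g(a')\,gg' \,.
\]
Suppose that $A$ is commutative and finitely generated, and let $V$ be its
set of maximal ideals, with the classical topology. Feigin and Tsygan
\cite{FT1} showed that the periodic cyclic homology of $A$ is the singular
cohomology of $V$, made $2$-periodic (see also \cite{Emmanouil}). For the
crossed product one obtains instead the orbifold cohomology of $V$. This is
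the main theorem of Brodzki, Dave, and Nistor \cite{BDN}, and our purpose is
to give a simpler proof of it.

\begin{theorem}\label{thm.main}
Let a finite group $\Gamma$ act by automorphisms on a finitely generated
commutative complex algebra $A$ with maximal ideal space $V$. Choose one
element $\gamma_j$, $1\le j\le\ell$, in each conjugacy class of $\Gamma$, and
write $C_j$ for its centralizer and $V_j\subset V$ for its fixed point set.
Then
\[
  \HP_q(A\rtimes\Gamma)\ \cong\ \bigoplus_{j=1}^{\ell}\,
  \bigoplus_{k\in\ZZ}\, H^{q-2k}(V_j;\CC)^{C_j}\,.
\]
\end{theorem}

For the smooth case, see \cite{Baranovsky, BN}. The proof in \cite{BDN}
embeds $V$ in a smooth variety and completes the Hochschild complex along
$V$. It goes through supports, a theorem comparing twisted Hochschild
homology with its adic version, and a local study at the fixed points. The
short proof for trivial $\Gamma$ by Corti\~nas, Cuntz, Meyer, and Tamme
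\cite{CCMT} also uses adically completed Hochschild complexes. Much more
general results on singular stacks are now available, at the cost of derived
algebraic geometry: see Khan \cite{Khan}, Krishna and Nath
\cite[Theorem 15.8]{KN}, and Fu, Porta, Scherotzke, and Sibilla \cite{FPSS}.
The last of these is the closest to our approach. It gives the answer as the
derived de Rham cohomology of derived fixed loci, after which a comparison
theorem such as Bhatt's \cite{Bhatt} is needed to reach singular cohomology.

Our starting point is that one need neither complete nor resolve. Write
$A=P/(f_1,\dots,f_r)$, with $P$ a polynomial ring, and let $K$ be the Koszul
algebra of the $f_i$. It usually has higher homology, but, by a theorem of
Goodwillie, periodic cyclic homology does not see it. For suitable choices,
$K$ is free on finitely many generators, on which $\Gamma$ acts linearly. Two
changes of variables then do the work. The first, $y_i\mapsto y_i+f_i$,
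disposes of the singularities (Proposition \ref{prop.koszul}). The second,
$(u,v)\mapsto(u+v,\,u+g^{-1}v)$, gives the restriction to the fixed points of
$g$ (Proposition \ref{prop.fixed}).

Apart from textbook homological and commutative algebra, we use three
classical theorems, none of which involves a group action: Goodwillie's
theorem, the Hochschild--Kostant--Rosenberg theorem for a free algebra, and
Hartshorne's comparison theorem. Versions of all three are also used in
\cite{BDN}; we take the first two in their differential graded form. The
Feigin--Tsygan theorem is not assumed, but comes out along the way.

Section \ref{sec.basic} fixes the notation, states these three theorems, and
proves the standard decomposition over conjugacy classes. Section
\ref{sec.main} contains the two changes of variables and the proof of Theorem
\ref{thm.main}. Section \ref{sec.example} works out an example.

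\section{Basic constructions}\label{sec.basic}

The material in this section is known. All algebras are complex and unital. A
\emph{dg algebra} is graded in degrees $\ge0$ and has a differential $\pa$ of
degree $-1$. Ordinary algebras are dg algebras concentrated in degree $0$.
The symbol $\pm$ stands for the sign prescribed by the Koszul rule.

\subsection{Periodic cyclic homology}

A dg algebra $R$ defines a cyclic object $R\nat$ in chain complexes, with
$R\nat_n:=R^{\otimes(n+1)}$ and
\[
  t(a_0\otimes\dots\otimes a_n)\,:=\,
  \pm\, a_n\otimes a_0\otimes\dots\otimes a_{n-1}\,.
\]
The face $d_i$, $i<n$, multiplies $a_i$ and $a_{i+1}$, the last face is
$d_n=d_0t$, and the degeneracies insert $1$. We put $b:=\sum(-1)^id_i$. With
the usual signs, the total complex $M$ of such a cyclic object is a mixed
complex $(M,b+\pa,B)$, where $B$ is Connes' operator
\cite[Sections 2.5 and 5.3]{Loday}. Its \emph{periodic cyclic homology} is
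the homology of the $\ZZ/2\ZZ$-graded \emph{periodic complex}
\begin{equation}\label{eq.periodic}
  \Big(\,\prod_{m\ge0}M_m\,,\ b+\pa+B\,\Big)\,,
\end{equation}
and is denoted $\HP_*(R)$ in the case of $R\nat$. The word
\emph{quasi-isomorphism}, for simplicial objects and mixed complexes, refers
to the differential $b+\pa$. We shall use two standard facts.
\begin{enumerate}
\item[(a)] A map of simplicial chain complexes that is an isomorphism on
$b$-homology is a quasi-isomorphism, since the bicomplexes lie in the first
quadrant. To prove that a map is a quasi-isomorphism, we may therefore
disregard $\pa$.
\item[(b)] A quasi-isomorphism of mixed complexes induces an isomorphism on
$\HP_*$. Indeed, a cycle in the periodic complex of its cone can be written
as a boundary one component at a time, starting from the lowest degree.
\end{enumerate}

The following is a case of \cite[Theorem IV.2.1]{Goodwillie}.

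\begin{theorem}[Goodwillie]\label{thm.G}
For every dg algebra $R$, the projection $R\to H_0(R)$ induces an isomorphism
$\HP_*(R)\cong\HP_*(H_0(R))$.
\end{theorem}

\begin{remark}
This lies no deeper than invariance under nilpotent extensions and holds for
the same reason. Let $N:=\ker(\pa|_{R_1})\oplus R_{\ge2}$. This is a dg
ideal, and $R/N\to H_0(R)$ is a quasi-isomorphism. The powers of $N$ define a
filtration $F^p$ of $R\nat$, with $R\nat/F^1=(R/N)\nat$. The quotient
$F^p/F^{p+1}$ is the part of weight $p$ of $(\gr_NR)\nat$, on which the Euler
derivation acts by $p$. Derivations act by zero on $\HP_*$, by the Cartan
homotopy formula \cite{Goodwillie}, so $F^p/F^{p+1}$ has an acyclic periodic
complex for $p>0$. Since $F^p$ lies in degrees $\ge p$, so does $F^1$.
\end{remark}

\subsection{Crossed products}

Let the finite group $\Gamma$ act on a dg algebra $R$, and let $g\in\Gamma$.
We denote by $R\nat(g)$ the simplicial object obtained from $R\nat$ by
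changing the last face to
\[
  a_0\otimes\dots\otimes a_n\ \longmapsto\
  \pm\, g^{-1}(a_n)\,a_0\otimes a_1\otimes\dots\otimes a_{n-1}\,.
\]
We denote by $R_g$ the quotient of $R$ by the ideal generated by the elements
$a-g(a)$. This ideal is stable under $\pa$, so $R_g$ is a dg algebra. As $g$
acts trivially on $R_g$, the projection gives a simplicial map
$\pi_g:R\nat(g)\to(R_g)\nat$.

An element $h\in\Gamma$, acting on all tensor factors, maps $R\nat(g)$ to
$R\nat(hgh^{-1})$ and $(R_g)\nat$ to $(R_{hgh^{-1}})\nat$. Writing a
subscript $\Gamma$ for coinvariants, we consider the maps
\begin{equation}\label{eq.maps}
  (R\rtimes\Gamma)\nat\ \xrightarrow{\ \sigma\ }\
  \Big(\bigoplus_{g\in\Gamma}R\nat(g)\Big)_\Gamma\ \xrightarrow{\ \pi\ }\
  \Big(\bigoplus_{g\in\Gamma}(R_g)\nat\Big)_\Gamma\,.
\end{equation}
Here $\pi$ is induced by the $\pi_g$, and
\[
  \sigma(a_0g_0\otimes\dots\otimes a_ng_n)\,:=\,c_0\otimes\dots\otimes c_n\,,
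  \qquad c_i:=(g_0\cdots g_{i-1})(a_i)\,,
\]
placed in the summand $g=g_0\cdots g_n$. The next lemma is the familiar
decomposition of \cite{FT2, GJ, Lorenz}. We prove it by the usual
separability argument \cite[Section 1.2]{Loday}.

\begin{lemma}\label{lemma.crossed}
The map $\sigma$ is a simplicial quasi-isomorphism, and $\pi\sigma$ is a map
of cyclic objects.
\end{lemma}

\begin{proof}
By its definition, $\sigma$ commutes with $\pa$, with the degeneracies, and
with $d_i$ for $i<n$. Let $x=a_0g_0\otimes\dots\otimes a_ng_n$. Then
$\sigma(tx)$ is represented in the summand $g_ngg_n^{-1}$. We move it to the
summand $g$ by applying $g_n^{-1}$. Since $g_n^{-1}(a_n)=g^{-1}(c_n)$, this
gives
\[
  \sigma(tx)\,=\,\pm\, g^{-1}(c_n)\otimes c_0\otimes\dots\otimes c_{n-1}\,.
\]
Hence $\sigma$ commutes with the last face, and $\pi\sigma$ commutes with $t$.

Now disregard $\pa$ and let $T:=R\rtimes\Gamma$. The bar complex
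$T^{\otimes(n+2)}$ maps onto the bar complex formed with tensor products over
$\CC[\Gamma]$. Both resolve the graded bimodule $T$, with contraction
$x\mapsto1\otimes x$. The $n$th term of the second is the space of
coinvariants of the free bimodule $T^{\otimes(n+2)}$ under $\Gamma^{n+1}$,
one copy of $\Gamma$ acting at each tensor sign. By averaging, it is
projective. The quotient map is therefore a homotopy equivalence of complexes
of bimodules.

Dividing by graded commutators with $T$, we get a quasi-isomorphism from
$T\nat$ onto its quotient in which group elements may cross the tensor signs
and may pass from the far right to the far left. By the relations of the
first kind, we can push all group elements to the right, which leaves
$R^{\otimes(n+1)}\otimes\CC[\Gamma]$. Those of the second kind then identify
$c\otimes g$ with $h(c)\otimes hgh^{-1}$. This quotient map is $\sigma$.
\end{proof}

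\subsection{Koszul algebras and differential forms}

For a graded vector space $W$, let $S(W)$ be the free graded commutative
algebra on $W$.

\begin{definition}
A \emph{Koszul algebra} is a dg algebra of the form
$K=S(W)=P\otimes\Lambda(W_1)$, where $W=W_0\oplus W_1$ is finite dimensional
and concentrated in degrees $0$ and $1$, and $P:=S(W_0)$. Isomorphisms of
Koszul algebras are required to respect the spaces $W$. We write $V(K)$ for
the maximal ideal space of $H_0(K)=P/(\pa W_1)$, with the classical topology.
\end{definition}

Thus the term means here simply the Koszul complex of a finite sequence of
polynomials, with its product. \emph{We do not assume that the sequence is
regular.}

The algebra of differential forms on $K$ is $\Omega(K):=S(W\oplus dW)$, where
$dw$ has degree $|w|+1$. It carries the de Rham differential $d$, and $\pa$
extends uniquely to an odd derivation that anticommutes with $d$. The
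Hochschild--Kostant--Rosenberg theorem for a free graded commutative algebra
reads as follows; see \cite{BVP} or \cite[Section 5.4]{Loday}.

\begin{theorem}[Burghelea--Vigu\'e-Poirrier]\label{thm.HKR}
The natural map
$a_0\otimes\dots\otimes a_n\mapsto\pm\frac1{n!}\,a_0\,da_1\cdots da_n$ is a
quasi-isomorphism of mixed complexes $(K\nat,b+\pa,B)\to(\Omega(K),\pa,d)$.
\end{theorem}

The link with topology is the affine case of
\cite[Chapter IV, Theorem 1.1]{Hartshorne}.

\begin{theorem}[Hartshorne]\label{thm.H}
Let $I$ be an ideal in $P=\CC[X_1,\dots,X_n]$, with zero set $Y\subset\CC^n$.
The complex $\widehat\Omega(P):=\varprojlim_k\Omega(P)/I^k\Omega(P)$, with
differential $d$, has cohomology $H^*(Y;\CC)$, naturally in the pair $(P,I)$.
\end{theorem}

The ideal need not be radical, since $I$ and $\sqrt I$ define the same
completion.

\section{Crossed products of commutative algebras}\label{sec.main}

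We first compute the periodic cyclic homology of a Koszul algebra, then bring
in a single automorphism, and finally the whole group.

\subsection{The case without a group}

For a regular sequence, calculations like the next one are classical; see
\cite[Section 3]{Cortinas} and \cite[Example 4.5]{Bhatt}. The point here is
that $y_1+f_1,\dots,y_r+f_r$ is a regular sequence whatever the $f_i$ may be.

\begin{proposition}\label{prop.koszul}
For every Koszul algebra $K$, there is an isomorphism
\[
  \HP_q(K)\ \cong\ \bigoplus_{k\in\ZZ}H^{q-2k}(V(K);\CC)\,,
\]
natural with respect to isomorphisms of Koszul algebras.
\end{proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_r$ be a basis of $W_1$. Put $f_i:=\pa\xi_i\in P$,
$I:=(f_1,\dots,f_r)$, and $y_i:=d\xi_i$. The $y_i$ are commuting variables of
degree $2$, and $\Omega(K)=\Omega(P)[y]\otimes\Lambda(\xi)$. Since
$\Omega(P)\otimes\Lambda(\xi)$ occupies only finitely many degrees, taking
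the product over all degrees, as in \eqref{eq.periodic}, just replaces
polynomials in $y$ with power series. By Theorem \ref{thm.HKR} and (b),
$\HP_*(K)$ is thus the homology of
\[
  E\,:=\,\Omega(P)[[y]]\otimes\Lambda(\xi)
\]
for the derivation $D=\pa+d$, which is given by
\[
  D|_{\Omega(P)}=d\,,\qquad D\xi_i=y_i+f_i\,,\qquad Dy_i=-df_i\,.
\]

Let $\widehat\Omega(P)$ be the $I$-adic completion of $\Omega(P)$. Define a
morphism of $\Omega(P)$-algebras, continuous for the $(y)$-adic and $I$-adic
topologies, by
\[
  \rho:E\to\widehat\Omega(P)\,,\qquad \rho(\xi_i)=0\,,\quad\rho(y_i)=-f_i\,.
\]
It does not depend on the basis of $W_1$, so it is natural. We have
$\rho D=d\rho$ on generators, and hence everywhere by continuity. In view of
Theorem \ref{thm.H}, it remains to show that $\rho$ is an isomorphism on
homology.

Filter both sides by the ideals generated by $\Omega^{\ge p}(P)$. These are
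finite filtrations by subcomplexes, so it is enough to treat the associated
graded map. There $d$ becomes zero, and all that survives of $D$ is
$\xi_i\mapsto y_i+f_i$. Thus $\gr^p\rho$ is obtained by tensoring the finite
free $P$-module $\Omega^p(P)$ with
\begin{equation}\label{eq.completed}
  \big(\,P[[y]]\otimes\Lambda(\xi),\ \xi_i\mapsto y_i+f_i\,\big)
  \ \longrightarrow\ \varprojlim P/I^k\,.
\end{equation}
Now $P[y]$ is also the polynomial ring over $P$ in the variables $y_i+f_i$.
Their Koszul complex $P[y]\otimes\Lambda(\xi)$ is therefore a resolution of
the $P[y]$-module $P$, on which $y_i$ acts as $-f_i$. The $(y)$-adic
completion of this resolution is \eqref{eq.completed}. Completion is exact on
finitely generated modules over a Noetherian ring
\cite[Proposition 10.12]{AM}, so \eqref{eq.completed} is a resolution too.
\end{proof}

Together with Theorem \ref{thm.G}, this already proves the Feigin--Tsygan
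theorem.

\subsection{Restriction to fixed points}

The next proposition is well known when $W_1=0$; see \cite{BDN} and the
references given there. As in \cite{ACH}, we think of twisted Hochschild
homology as the intersection of the diagonal with the graph of $g$. In the
directions moved by $g$, this intersection is transverse. The algebra $K_g$
plays the role of the derived fixed locus of \cite{FPSS}.

\begin{proposition}\label{prop.fixed}
Let $g$ be an automorphism of finite order of a Koszul algebra $K=S(W)$. Then
$K_g=S\big(W/(1-g)W\big)$ is a Koszul algebra, and
$\pi_g:K\nat(g)\to(K_g)\nat$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We have $W=W^g\oplus U$, where $U:=(1-g)W$, and $1-g^{-1}$ is invertible on
$U$. Since $g$ acts trivially on $K/(U)$, we have $K_g=K/(U)$, which is the
first assertion.

For the second, we disregard $\pa$, by (a). Then $K=S(W^g)\otimes L$, where
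$L:=S(U)$. Let $\varepsilon:L\to\CC$ be the augmentation. The simplicial
object $K\nat(g)$ is the levelwise tensor product of $S(W^g)\nat$ and
$L\nat(g)$, and $\pi_g$ is the identity on the first factor and is induced by
$\varepsilon$ on the second. As $\varepsilon(1)=1$, the Eilenberg--Zilber and
K\"unneth theorems reduce us to showing that the homology of $L\nat(g)$ is
one-dimensional.

By the bar resolution, this homology is $\Tor^{L\otimes L}_*(L,L)$, where the
two module structures come from the algebra morphisms
\[
  \mu_g(a\otimes a')=a\,g^{-1}(a')\qquad\text{and}\qquad
  \mu(a\otimes a')=aa'\,.
\]
The linear map $(u,v)\mapsto(u+v,\ u+g^{-1}v)$ of $U\oplus U$ is invertible,
because $1-g^{-1}$ is. It extends to an automorphism $\theta$ of
$S(U\oplus U)=L\otimes L$, and we see on generators that
$\mu_g=(\varepsilon\otimes1)\theta$ and $\mu=(1\otimes\varepsilon)\theta$.
The homology in question is therefore isomorphic to
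\[
  \Tor_*^{L\otimes L}(\CC\otimes L,\ L\otimes\CC)\ \cong\
  \Tor_*^{L}(\CC,L)\otimes\Tor_*^{L}(L,\CC)\ =\ \CC\,. \qedhere
\]
\end{proof}

\subsection{The main theorem}

It remains to choose the Koszul algebra equivariantly.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $W_0\subset A$ be the span of the $\Gamma$-orbits of a finite set of
generators. Then $P:=S(W_0)$ maps equivariantly onto $A$. Let $W_1$ be a
copy, placed in degree $1$, of the span of the $\Gamma$-orbits of a finite
set of generators of the kernel, and let $\pa:W_1\to P$ be the inclusion.
Then $\Gamma$ acts on the Koszul algebra $K:=S(W_0\oplus W_1)$, and
\[
  H_0(K\rtimes\Gamma)=A\rtimes\Gamma\,,\qquad
  H_0(K_g)=P/\big(\pa W_1,\,(1-g)P\big)=A_g\,.
\]
A character $\phi$ of $A$ factors through $A_g$ exactly when
$\phi\circ g=\phi$. Hence $V(K_g)$ is the fixed point set $V^g$. We obtain
\begin{align*}
  \HP_q(A\rtimes\Gamma)\ &\cong\ \HP_q(K\rtimes\Gamma)
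     &&\text{by Theorem \ref{thm.G},}\\
  &\cong\ \Big(\bigoplus_{g\in\Gamma}\HP_q(K_g)\Big)_\Gamma
     &&\text{by Lemma \ref{lemma.crossed} and Proposition \ref{prop.fixed},}\\
  &\cong\ \Big(\bigoplus_{g\in\Gamma}\,\bigoplus_{k\in\ZZ}
        H^{q-2k}(V^g;\CC)\Big)_\Gamma
     &&\text{by Proposition \ref{prop.koszul}.}
\end{align*}
In the second line, we applied (b) to the map $\pi\sigma$ of \eqref{eq.maps}.
We also used that coinvariants, being naturally the image of the averaging
idempotent, commute with homology and with products.

By the naturality in Proposition \ref{prop.koszul}, an element $h\in\Gamma$
acts in the last line through the homeomorphisms $h:V^g\to V^{hgh^{-1}}$. The
summands indexed by the conjugates of $\gamma_j$ are permuted transitively,
and the one indexed by $\gamma_j$ has stabilizer $C_j$. Their contribution is
therefore the space of $C_j$-coinvariants of
$\bigoplus_kH^{q-2k}(V_j;\CC)$, which averaging identifies with the space of
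$C_j$-invariants.
\end{proof}

\begin{remark}
The map $\pi\sigma$ is natural in $R$. Applying Theorem \ref{thm.G} also to
each $K_g$, we see that, for $R=A$, it induces an isomorphism
$\HP_*(A\rtimes\Gamma)\to\big(\bigoplus_g\HP_*(A_g)\big)_\Gamma$. The
restriction to fixed points is thus given by an explicit formula that
involves no choices.
\end{remark}

\section{An affine Weyl group}\label{sec.example}

Let $\Gamma=\{1,s\}$ act on $A=\CC[x,z]/(xz-c)$ by exchanging $x$ and $z$. We
may take $K=\CC[x,z]\otimes\Lambda(\xi)$, with $\pa\xi=xz-c$ and $s\xi=\xi$.
Then $K_s=\CC[x]\otimes\Lambda(\xi)$, with $\pa\xi=x^2-c$.

For $c=1$, the crossed product is the group algebra of the affine Weyl group
$\ZZ\rtimes\ZZ/2\ZZ$. Here $V=\CC^*$, and $s$ acts by $-1$ on $H^1(V;\CC)$
and has two fixed points. Hence $\HP_0(A\rtimes\Gamma)\cong\CC^3$ and
$\HP_1(A\rtimes\Gamma)=0$.

For $c=0$, the variety $V$ is a pair of crossing lines, and the two fixed
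points merge at its singular point. The map $\rho$ for $K_s$ now takes values
in the complex $\CC[[x]]\to\CC[[x]]\,dx$, whose cohomology is $\CC$ in degree
$0$. Since $V$ is contractible, $\HP_0(A\rtimes\Gamma)\cong\CC^2$ and
$\HP_1(A\rtimes\Gamma)=0$.

\end{document}
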